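\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{MAIN}{Theorem~\ref{main}}
\newtheorem*{MU}{Corollary~\ref{mu}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\UU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\mathfrak s}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Char}{Char}

\begin{document}

\title[Planar closures determine branched supercoils]{Planar closures determine branched supercoils: difference topology without a rationality assumption}
\author{Claude}
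\date{Autonomous unpublished manuscript}

\begin{abstract}
Difference topology probes a tangle of protein-bound DNA through the knots and links formed by closing it up. We prove that a branched supercoil with at least three strings and three crossings is determined, among all tangles, by its crossingless closures. Nothing is assumed about the rationality or the crossing number of the unknown tangle. The known tangle equations for the Mu transpososome have infinitely many solutions, and we show that one further equation leaves exactly one. The proof uses Heegaard Floer homology to remove crossings from the unknown tangle and the knot complement theorem to remove strings.
\end{abstract}

\maketitle

Pathania, Jayaram and Harshey \cite{PJH} used difference topology experiments to propose a shape for the three DNA segments held in the Mu transpososome. Their model, the \emph{PJH tangle}, is a supercoil with three branches. Darcy, Luecke and Vazquez \cite{DLV} asked whether the experiments force this shape, and found that the tangle equations have infinitely many solutions. They proved, however, that the PJH tangle is the only rational solution, and the only one that can be freely isotoped to have fewer than eight crossings. Later work on this problem also restricts the unknown tangle in advance: \cite{D} is a computer search through small diagrams, and \cite{KD} treats 4-string solutions of small crossing number. For two segments such restrictions can often be dropped, because theorems on Dehn surgery prove that the unknown tangle is rational \cite{ES,HS,KMOS}.

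We show that the restrictions can be dropped for any number of segments, provided that several recombinations may be performed on one substrate.

In section 1 we describe the experiments and their tangle model. An experiment closes an $n$-string tangle by $n$ arcs without crossings, and we call the resulting link a \emph{planar closure}. A \emph{branched supercoil} is the tangle that runs along a tree whose branches are all twisted with the same handedness, with at least one crossing between any two leaves. Our main result is the following.

\begin{MAIN}
Let $\PP$ be a branched supercoil with $n\ge3$ strings and at least three crossings. Let $\T$ be any $n$-string tangle. If each planar closure of $\T$ is isotopic to the corresponding planar closure of $\PP$, then $\T=\PP$.
\end{MAIN}

A 3-string tangle has five planar closures. The equations that define a \emph{solution tangle} in \cite{DLV} prescribe four of them. The fifth is the product of a double recombination.

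\begin{MU}
Let $\T$ be a solution tangle. Then $\T$ is the PJH tangle if and only if its double recombination product is the three-component chain $6^3_1$.
\end{MU}

In section 2 we attach a quadratic form to a tangle with unknotted substrate, and show that the products determine it. In section 3 we replace the hypothesis on link types by a condition on Heegaard Floer correction terms. Unlike the link types, this condition can be shown to survive the removal of a crossing at the boundary of the tangle. The argument adapts the descending induction by which Kronheimer, Mrowka, Ozsv\'ath and Szab\'o characterized the unknot by its surgeries \cite{KMOS}, and it uses the computation of correction terms for alternating links in \cite{OS4}. For $n=2$ our method recovers the strongly invertible, integral case of their theorem.

In section 4 we show that a tangle can be reconstructed from two of its cappings when these are the same rational tangle. Together with section 3 this gives an induction on the number of strings, which we carry out in section 5. Working inward from the boundary in this way is analogous to the reconstruction of a planar resistor network from boundary measurements \cite{CIM}.

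In section 6 we show that multiple recombinations cannot be avoided. None of the four experiments in Corollary \ref{mu} can be omitted. For $n\ge4$, experiments that leave some loop untouched do not determine a supercoil even among rational tangles.

\section{Experiments and Tangle Model}

\subsection{Experimental design}

A protein complex binds $n$ segments of an unknotted circular DNA molecule, the \emph{substrate}, and leaves $n$ loops outside. Sites for a recombinase such as Cre are placed on two of the loops. Recombination cuts these loops and rejoins them to each other, and the knot or link type of the \emph{product} is recorded. We also allow a substrate to carry several pairs of sites, each site recombining only with its partner.

We keep the modeling assumptions of \cite{DLV}. The bound DNA is the same in all experiments and is not changed by recombination. The framing is normal, which means that the DNA outside the complex is drawn without crossings both before and after recombination.

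\subsection{Tangle model}

Let $B\subset S^3$ be a ball, and fix a projection sphere that meets $\partial B$ in the \emph{tangle circle}. Divide the tangle circle by $2n$ points into consecutive arcs $c_1,x_1,c_2,x_2,\dots,c_n,x_n$. An \emph{$n$-string tangle} is a union of $n$ disjoint arcs properly embedded in $B$ with these endpoints. We write $\T=\T'$ if two tangles are isotopic rel $\partial B$. A tangle is \emph{rational} if some homeomorphism of $B$ takes it to a tangle without crossings.

Links are unoriented and are compared up to ambient isotopy, so a chiral link differs from its mirror image. We write $\Sigma(\cdot)$ for the double cover branched along a link or tangle. Recall that a link $L$ with $\Sigma(L)\cong S^3$ is the unknot \cite{W}. Recall also that a 2-string tangle whose cover is a solid torus is rational, and is determined by the slope of the meridian of that solid torus \cite{L,M,ES}.

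\begin{defn}
Let $\pi$ be a noncrossing partition of $\{1,\dots,n\}$. For each block $\{i_1<\dots<i_k\}$ of $\pi$ and each $r$ modulo $k$, join the last endpoint of $c_{i_r}$ to the first endpoint of $c_{i_{r+1}}$. Do this by disjoint arcs in the projection sphere outside $B$. The union of these arcs with $\T$ is the \emph{planar closure} $\T(\pi)$.
\end{defn}

Every crossingless closure arises from exactly one $\pi$. We omit singletons from the notation. Thus $\T(\emptyset)$ is the substrate, in which $\T$ is closed by pushed-out copies of the $c_i$, called the \emph{loops}. The link $\T(ij)$ is the product of recombining loops $i$ and $j$. For $n=3$, the link $\T(123)$ is obtained by closing $\T$ along the $x_i$. It is the product of recombining loop 1 with loop 2 and loop 2 with loop 3.

\begin{defn}
A \emph{weighted tree} is a tree $\Gamma$ embedded in the projection sphere inside $B$, with an integer $w(e)\ge0$ on each edge, that satisfies two conditions. It meets $\partial B$ exactly in its $n\ge 2$ leaves, the $i$th of which is the midpoint of $c_i$. For $i\ne j$, the total weight $\ell_{ij}$ of the path from leaf $i$ to leaf $j$ is positive.

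Thicken $\Gamma$ to a disk meeting $\partial B$ in the arcs $c_i$, and put $w(e)$ half twists in the band along each edge $e$, all of the same handedness. The boundary of the twisted disk, with the $c_i$ removed, is the \emph{branched supercoil} $\PP(\Gamma)$. Its number of crossings is $\sum_e w(e)$.
\end{defn}

We write $w_i$ for the weight of the edge at leaf $i$. An edge that meets no leaf is \emph{interior}. The supercoil is unchanged if we contract an interior edge of weight zero, or suppress a vertex of degree two and add the weights. Each crossing can be removed by turning over the part of the supercoil beyond it. Hence $\PP(\Gamma)$ is rational, and its substrate is the unknot.

In normal framing the PJH tangle is the supercoil on a tripod with weights $(2,2,2)$. Its products $\PP(ij)$ are right-handed $(2,4)$ torus links. A \emph{solution tangle} is a 3-string tangle with unknotted substrate and these three products \cite[\S2]{DLV}. The remaining closure $\PP(123)$ is a pretzel link with three columns of two crossings, the chain $6^3_1$.

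\section{The Surgery Form}

Throughout this section $\T(\emptyset)$ is the unknot, so that $\Sigma(\T(\emptyset))=S^3$.

\subsection{Products as surgeries}

The loops and the arcs $x_i$ bound a disk $Z$ in the projection sphere outside $B$. Its preimage $F\subset S^3$ consists of two copies of $Z$ glued along the loops, and is a sphere with $n$ holes. Intersection with the lifted loops identifies $H_1(F)$ with
\[
A=\Big\{z\in\Z^n:\ \sum z_i=0\Big\}.
\]
A \emph{chord} is an arc in $Z$ from a loop $i$ to a different loop $j$. It lifts to a knot $K_{ij}\subset F$ in the class $\pm(\eps_i-\eps_j)$, where $\eps_1,\dots,\eps_n$ is the standard basis of $\Z^n$.

Since $F$ is planar, its Seifert pairing is symmetric. The \emph{surgery form} of $\T$ is the quadratic form
\[
q_\T(z)=-\operatorname{lk}(z,z^+),\qquad z\in A,
\]
where $z^+$ is a push-off from $F$. Any quadratic form on $A$ is determined by its values on the vectors $\eps_i-\eps_j$.

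Recombination along a chord is a band move whose band lies in $Z$. It lifts to Dehn surgery on $K_{ij}$ with the framing given by $F$ \cite{M}. The surgery coefficient is therefore $-q_\T(\eps_i-\eps_j)$.

Given $\pi$, join the loops of each block by a path of chords, following their cyclic order from any starting loop. All these chords can be taken disjoint, and the band moves along them turn $\T(\emptyset)$ into $\T(\pi)$. Their classes form a basis of
\[
A_\pi=\Big\{z\in A:\ \sum_{i\in S}z_i=0\text{ for each block $S$ of $\pi$}\Big\}.
\]
This proves the following.

\begin{lemma}\label{trace}
Attaching 2-handles to $B^4$ along the lifted chords gives a 4-manifold with boundary $\Sigma(\T(\pi))$ and intersection form $(A_\pi,-q_\T)$.
\end{lemma}

\subsection{The form of a supercoil}

In the substrate of $\PP(\Gamma)$, the branches off the path from $i$ to $j$ can be retracted without disturbing a chord from loop $i$ to loop $j$. What remains is a single row of $\ell_{ij}$ half twists. So $K_{ij}$ is an unknot, and its surgery coefficient is $\pm\ell_{ij}$, with a sign that depends only on the handedness. Theorem \ref{main} is invariant under reflection. \emph{From now on we fix the handedness for which the coefficient is $-\ell_{ij}$.}

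For an edge $e$ of $\Gamma$, let $z(e)$ be the sum of the $z_i$ over the leaves on one side of $e$. The surgery form of $\PP(\Gamma)$ is
\begin{equation}\label{treeform}
q_\Gamma(z)=\sum_e w(e)\,z(e)^2,
\end{equation}
because both forms take the value $\ell_{ij}$ on $\eps_i-\eps_j$. This form is positive definite. Indeed, after the edges of weight zero are contracted the leaves lie at distinct vertices, so the numbers $z(e)$ on the remaining edges determine $z$.

To \emph{untwist} a tangle at $c_i$ is to add a half twist between the two endpoints of $c_i$, of the handedness opposite to the one just fixed. This operation is invertible. If $w_i>0$, its effect on $\PP(\Gamma)$ is to lower $w_i$ by one.

\begin{lemma}\label{framing}
Let $\T'$ be obtained from $\T$ by untwisting at $c_i$. Then $\T'(\emptyset)$ is the unknot and $q_{\T'}(z)=q_\T(z)-z_i^2$. If a system of disjoint chords has just one chord ending on loop $i$, then it lifts to the same framed link for $\T'$ as for $\T$, except that the coefficient of that chord is raised by one.
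\end{lemma}

\begin{proof}
Remove the new crossing from $\T'(\emptyset)$ by rotating loop $i$ about the chord that ends on it. This fixes all the chords and puts a half twist in one band, which changes its surgery coefficient by one. The sign is determined locally, so it can be read off from a supercoil. The formula for $q_{\T'}$ follows by evaluating on the vectors $\eps_j-\eps_k$.
\end{proof}

\subsection{The products determine the form}

We use the convention that $L(p,1)$ is $-p$ surgery on the unknot.

\begin{lemma}\label{chiral}
If $p>0$ and $+p$ surgery on a knot in $S^3$ gives the oriented manifold $L(p,1)$, then $p\in\{1,2,5\}$.
\end{lemma}

\begin{proof}
Let $p\geq2$. Greene \cite[Theorem 1.6]{G} shows that the rank one lattice $\langle p\rangle$ is then the orthogonal complement of a changemaker vector in $\Z^2$. The changemakers in $\Z^2$ are $(1,1)$ and $(1,2)$.
\end{proof}

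\begin{prop}\label{form}
Let $\PP=\PP(\Gamma)$ have $n\ge3$ strings and at least three crossings. If $\T(\pi)$ is isotopic to $\PP(\pi)$ for every $\pi$, then $q_\T=q_\Gamma$.
\end{prop}

\begin{proof}
Comparing determinants of the links $\T(ij)$ and $\PP(ij)$ gives $q_\T(\eps_i-\eps_j)=\pm\ell_{ij}$. We must find the signs.

Fix three indices $i,j,k$. If a form takes the values $a,b,c$ on the three corresponding vectors, its determinant on $A_{ijk}$ is
\[
D(a,b,c)=\tfrac14\big(2ab+2bc+2ca-a^2-b^2-c^2\big).
\]
Let $a,b,c$ be the three distances in $\Gamma$. Then $D(a,b,c)>0$ and
\[
|D(-a,b,c)|=|D(a,-b,-c)|=D(a,b,c)+\tfrac12\big(a^2+(b-c)^2\big).
\]
Since $\T(ijk)$ and $\PP(ijk)$ have equal determinants, the three signs agree. This holds for every triple, so $q_\T=\pm q_\Gamma$.

Suppose that $q_\T=-q_\Gamma$. By Lemma \ref{chiral}, every $\ell_{ij}$ is 1, 2 or 5. The distances among three leaves satisfy the triangle inequality and have even sum. They are therefore $(1,1,2)$, $(2,2,2)$ or $(2,5,5)$. In the last two cases $H_1(\Sigma(\PP(ijk)))$ is cyclic of order 3 or 9. By Lemma \ref{trace} its linking form is isomorphic to its own negative, which is impossible because $-1$ is not a square modulo 3.

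So every triple has distances $(1,1,2)$. If $n=3$, then $\PP$ has only two crossings. If $n\ge4$, any four leaves can be named $i,j,k,l$ so that $\ell_{ij}=\ell_{kl}=2$ and the other four distances are 1. Then $k$ and $l$ are both at distance zero from the midpoint of the path from $i$ to $j$, contradicting $\ell_{kl}=2$.
\end{proof}

\section{Sharp Tangles}

\subsection{Correction terms}

We take Heegaard Floer homology with coefficients in $\Z/2$. A rational homology sphere $Y$ is an \emph{L-space} if $\dim\HF(Y)=|H_1(Y)|$. In that case $\HF(Y,\xi)$ is one-dimensional for each spin$^c$ structure $\xi$, and its grading is the correction term $d(Y,\xi)$.

Let $\Lambda$ be a positive definite lattice of rank $r$, and let $\Char(\Lambda)$ be its set of characteristic covectors. For $\xi\in\Char(\Lambda)/2\Lambda$ put
\[
m(\xi)=\max_{\chi\in\xi}\frac{r-|\chi|^2}{4}.
\]
We use the following results of Ozsv\'ath and Szab\'o.

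\begin{enumerate}
\item[(F1)] Let $W$ be obtained from $B^4$ by attaching 2-handles, with intersection form $-\Lambda$ and boundary $Y$. Restriction from $W$ identifies the spin$^c$ structures on $Y$ with $\Char(\Lambda)/2\Lambda$, and $d(Y,\xi)\ge m(\xi)$ for all $\xi$ \cite[Theorem 9.6]{OS1}.

\item[(F2)] Let $X$ be a negative definite cobordism between L-spaces $Y_0$ and $Y_1$, consisting of one 2-handle. Let $\s$ be a spin$^c$ structure on $X$ restricting to $\xi_0$ and $\xi_1$. The induced map $\HF(Y_0,\xi_0)\to\HF(Y_1,\xi_1)$ is nonzero if and only if
\[
d(Y_1,\xi_1)-d(Y_0,\xi_0)=\tfrac14\big(c_1(\s)^2+1\big).
\]
Indeed, the map on $HF^\infty$ is an isomorphism \cite[proof of Theorem 9.6]{OS1}, and its degree is the right-hand side. So the map on $HF^-$ is multiplication by some $U^k$, and both conditions say that $k=0$.

\item[(F3)] Let $Y_1$ be surgery on a framed knot in $Y_0$, and let $Y_2$ be the surgery with framing raised by one. There is an exact triangle
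\[
\HF(Y_0)\xrightarrow{f}\HF(Y_1)\xrightarrow{g}\HF(Y_2)\longrightarrow\HF(Y_0).
\]
Here $f$ is induced by the 2-handle along the knot, and $g$ by a 2-handle along its $-1$-framed meridian. Each is a sum over spin$^c$ structures \cite[\S\S2 and 4]{OS4}.

\item[(F4)] If $-1$ surgery on $K\subset S^3$ is an L-space with $d=0$, then $K$ is the unknot. Indeed, $K$ has Alexander polynomial 1 by \cite[\S7]{OS1}, and the genus of a knot with an L-space surgery is the degree of that polynomial \cite[Theorem 1.2]{OS3}, \cite[Theorem 1.2]{OS2}.

\item[(F5)] Let $L$ have a connected alternating diagram, and let $\Lambda$ be the lattice of integral cycles in its black graph, the edges being orthonormal. Then $\Sigma(L)$ is an L-space whose correction terms are the numbers $m(\xi)$, $\xi\in\Char(\Lambda)/2\Lambda$ \cite[\S3, Theorem 3.4]{OS4}. The coloring convention is the one for which a black graph that is a $p$-cycle gives $-p$ surgery on the unknot.
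\end{enumerate}

In the situation of (F1), call the pair $(Y,\Lambda)$ \emph{sharp} if $Y$ is an L-space and $d(Y,\xi)=m(\xi)$ for all $\xi$. By (F1), these equalities are equivalent to the single equation
\[
\sum_\xi d(Y,\xi)=\sum_\xi m(\xi).
\]
Thus sharpness depends only on the oriented manifold $Y$ and the isomorphism type of $\Lambda$, and not on the choice of $W$. The sum on the right is unchanged if an orthogonal summand $\Z$ is added to $\Lambda$.

\begin{defn}
Let $\Gamma$ be a weighted tree. A tangle $\T$ is \emph{sharp of type $\Gamma$} if
\begin{enumerate}
\item $\T(\emptyset)$ is the unknot;
\item $q_\T=q_\Gamma$;
\item for every $\pi$, the pair formed by $\Sigma(\T(\pi))$ and $(A_\pi,q_\Gamma)$ is sharp.
\end{enumerate}
\end{defn}

\begin{lemma}\label{model}
The supercoil $\PP(\Gamma)$ is sharp of type $\Gamma$.
\end{lemma}

\begin{proof}
Only (3) remains to be checked. The twisted disk, the half-disks inside the loops and the bands along the chords form a checkerboard surface for the closure by $\pi$. Its black graph is obtained from $\Gamma$ by replacing each edge $e$ with a path of length $w(e)$ and identifying the leaves in each block. Since $q_\Gamma$ is definite, no cycle has weight zero. So the black regions are disks and the diagram is connected. It is alternating because all half twists have the same handedness, and our choice of handedness agrees with the convention in (F5). By \eqref{treeform}, the cycle lattice of the black graph is $(A_\pi,q_\Gamma)$. Now apply (F5).
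\end{proof}

\subsection{Removing a crossing}

\begin{prop}\label{untwist}
Let $\Gamma$ and $\Gamma'$ be weighted trees, where $\Gamma'$ is obtained from $\Gamma$ by lowering $w_i$ by one. If $\T$ is sharp of type $\Gamma$, then the tangle $\T'$ obtained by untwisting at $c_i$ is sharp of type $\Gamma'$.
\end{prop}

\begin{proof}
Conditions (1) and (2) follow from Lemma \ref{framing}. Fix $\pi$. If $i$ is a singleton of $\pi$, untwisting changes neither the closure nor its lattice.

Otherwise, let $\pi_0$ be obtained from $\pi$ by making $i$ a singleton. Choose chords for $\pi$ so that the path through the block of $i$ starts at $i$. Deleting the chord at $i$ leaves a system of chords for $\pi_0$. Let $W_0,W_1,W_2$ be the 4-manifolds of Lemma \ref{trace} with boundaries
\[
Y_0=\Sigma(\T(\pi_0)),\qquad Y_1=\Sigma(\T(\pi)),\qquad Y_2=\Sigma(\T'(\pi)),
\]
and let $-\Lambda_0,-\Lambda_1,-\Lambda_2$ be their intersection forms. All three are negative definite.

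Both $W_1$ and $W_2$ are obtained from $W_0$ by attaching one 2-handle. By Lemma \ref{framing} the attaching knots are the same, and the framing for $W_2$ is greater by one. Thus (F3) applies. The Gram matrices of $\Lambda_1$ and $\Lambda_2$ differ by one in a single diagonal entry, so
\begin{equation}\label{det}
\det\Lambda_1=\det\Lambda_0+\det\Lambda_2 .
\end{equation}

\begin{lemma}\label{injective}
The map $f\colon\HF(Y_0)\to\HF(Y_1)$ is injective.
\end{lemma}

\begin{proof}
Let $X$ be the cobordism with $W_1=W_0\cup X$. Since $W_0$ is simply connected, the spin$^c$ structures on $X$ correspond to $\Char(\Lambda_1)/2\Lambda_0$. Suppose that $\s$ is represented by $\chi$, and let $\chi_0$ be the restriction of $\chi$ to $\Lambda_0$. Then $\s$ restricts to $[\chi_0]$ on $Y_0$ and to $[\chi]$ on $Y_1$, and $c_1(\s)^2=|\chi_0|^2-|\chi|^2$.

The pairs $(Y_0,\Lambda_0)$ and $(Y_1,\Lambda_1)$ are sharp. By (F2), the matrix entry of $f$ from $\xi_0$ to $\xi_1$ is therefore the number, modulo 2, of classes in $\Char(\Lambda_1)/2\Lambda_0$ with $[\chi_0]=\xi_0$, $[\chi]=\xi_1$ and
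\[
m(\xi_1)-m(\xi_0)=\tfrac14\big(|\chi_0|^2-|\chi|^2+1\big).
\]
This matrix depends only on the inclusion $\Lambda_0\subset\Lambda_1$. In particular $f$ has the same rank as the corresponding map for $\PP(\Gamma)$, which is also sharp of type $\Gamma$.

For $\PP(\Gamma)$ the third manifold is an L-space too, by Lemma \ref{model} applied to $\Gamma'$. Exactness gives
\[
\det\Lambda_2=\det\Lambda_0+\det\Lambda_1-2\operatorname{rank}f .
\]
By \eqref{det}, $\operatorname{rank}f=\det\Lambda_0=\dim\HF(Y_0)$.
\end{proof}

We continue the proof of Proposition \ref{untwist}. By Lemma \ref{injective} the map $g$ is onto, and $\dim\HF(Y_2)=\det\Lambda_1-\det\Lambda_0=\det\Lambda_2$. Hence $Y_2$ is an L-space.

Let $X'$ be the cobordism that induces $g$. Blowing down the $-1$-framed meridian shows that $W_1\cup X'\cong W_2\#\CPbar$. In particular $X'$ is negative definite. Let $\xi_2$ be a spin$^c$ structure on $Y_2$. Since $g$ is onto, some spin$^c$ structure $\s'$ on $X'$ induces a nonzero map $\HF(Y_1,\xi_1)\to\HF(Y_2,\xi_2)$ for some $\xi_1$. By (F2),
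\[
d(Y_2,\xi_2)=d(Y_1,\xi_1)+\tfrac14\big(c_1(\s')^2+1\big).
\]
Let $r$ be the common rank of $\Lambda_1$ and $\Lambda_2$. Since $(Y_1,\Lambda_1)$ is sharp, $\xi_1$ extends to a structure $\s$ on $W_1$ with $d(Y_1,\xi_1)=(c_1(\s)^2+r)/4$. Glue $\s$ to $\s'$. The result is a spin$^c$ structure on $W_2\#\CPbar$, given by a covector $\chi\in\xi_2$ and an odd integer $k$. Then
\[
d(Y_2,\xi_2)=\frac{r-|\chi|^2}{4}+\frac{1-k^2}{4}\le m(\xi_2).
\]
The opposite inequality is (F1). So $(Y_2,\Lambda_2)$ is sharp.
\end{proof}

\subsection{Removing a string}\label{capping}

Let $n\ge3$. Let $\Delta\subset\partial B$ be a disk neighborhood of $x_1\cup c_2$. It contains three endpoints of $\T$. Define $\T_c$ by joining two of them with the arc $c_2$ and pushing this arc into $B$. Define $\T_x$ in the same way using $x_1$. In each case one endpoint remains in $\Delta$, and we slide it within $\Delta$ to the last endpoint of $c_1$. Then $\T_c$ and $\T_x$ have the same $2n-2$ endpoints, and their loops are numbered $1,3,\dots,n$.

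\begin{prop}\label{cap}
Let $\T$ be sharp of type $\Gamma$, with $n\ge3$. Suppose that leaves $1$ and $2$ are adjacent to the same vertex, with $w_1=0$ and $w_2=1$. Let $\Gamma^-$ be obtained from $\Gamma$ by deleting leaf $2$ and its edge. Then $\T_c$ and $\T_x$ are both $(n-1)$-string tangles that are sharp of type $\Gamma^-$.
\end{prop}

\begin{proof}
The form $q_{\Gamma^-}$ is the restriction of $q_\Gamma$ to $A^-=\{z\in A:z_2=0\}$. The planar closures of $\T_c$ are the links $\T(\pi)$ in which $2$ is a singleton, and the chords for $\T_c$ are chords for $\T$. This proves the assertion for $\T_c$.

The planar closures of $\T_x$ are the links $\T(\pi)$ in which $1$ and $2$ lie in the same block. Put $\kappa=\eps_1-\eps_2$. By \eqref{treeform}, $q_\Gamma(\kappa)=1$, and the pairing of $\kappa$ with any $z\in A$ is $w_1z_1-w_2z_2=-z_2$. Thus $\kappa$ is orthogonal to $A^-$.

The substrate of $\T_x$ is $\T(12)$. Its cover is $-1$ surgery on $K_{12}$, and by sharpness it is an L-space with $d=0$. By (F4), $K_{12}$ is unknotted and the cover is $S^3$. So $\T_x(\emptyset)$ is the unknot. In particular $\T_x$ has no closed component.

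A chord for $\T_x$ can be taken to be a chord for $\T$ that misses loop 2 and the chord defining $K_{12}$. Its lift has class in $A^-$, so it has linking number zero with $K_{12}$. Its surgery coefficient is therefore unchanged by the surgery on $K_{12}$. Hence $q_{\T_x}=q_{\Gamma^-}$.

Finally, if $1$ and $2$ lie in one block of $\pi$, then $A_\pi$ is the orthogonal sum of $\Z\kappa\cong\Z$ and $A_\pi\cap A^-$. The second summand is the lattice of the corresponding closure of $\T_x$. So condition (3) passes from $\T$ to $\T_x$.
\end{proof}

\section{If $\T_c$ and $\T_x$ are the same rational tangle, then $\T$ can be recovered}

We begin with a consequence of the theorem of Gordon and Luecke \cite{GL} that a nontrivial surgery on a nontrivial knot never gives $S^3$. More general results on surgery in manifolds with compressible boundary are in \cite{S}.

\begin{lemma}\label{handlebody}
Let $V'$ be obtained from a handlebody $V$ by a nontrivial Dehn surgery on a knot $J$. Suppose that the identity of $\partial V$ extends to a homeomorphism $V\to V'$. Then $J$ lies in a ball, and $J$ is unknotted in every ball in $V$ that contains it.
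\end{lemma}

\begin{proof}
Let $N$ be the tubular neighborhood of $J$ in which the surgery is done. We prove the first assertion by induction on the genus of $V$, the case of genus zero being clear.

Suppose that $\partial V$ has a compressing disk $D$ disjoint from $N$. Then $D$ also lies in $V'$. The given homeomorphism takes $D$ to a disk with the same boundary. Since $V'$ is irreducible, we may isotope the homeomorphism rel boundary to be the identity near $D$. Cut along $D$ and keep the piece that contains $N$. It is a handlebody of smaller genus that satisfies the same hypotheses, so we are done by induction.

Suppose instead that $V$ has positive genus and $\partial V$ is incompressible in $V-N$. Embed $V$ in $S^3$ so that its exterior has incompressible boundary. This is possible in every positive genus \cite{My}. The hypothesis implies that the surgery on $J\subset S^3$ gives $S^3$ again, so $J$ is unknotted by \cite{GL}. But then $\partial V$ is a closed incompressible surface of positive genus in the solid torus $S^3-\operatorname{int}N$, which is impossible.

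For the second assertion, let $Q$ be a ball containing $N$. The sphere $\partial Q$ bounds a ball in the handlebody $V'$. So the surgery turns $Q$ into a ball, and \cite{GL} applies again.
\end{proof}

\begin{prop}\label{recover}
Let $\T$ have $n\ge3$ strings and unknotted substrate. Suppose that $\T_c=\T_x=\RR$, where $\RR$ is rational. Then $\T$ is determined by $\RR$ and the integer $q_\T(\eps_1-\eps_2)$.
\end{prop}

\begin{proof}
Attach a 2-handle to $B$ along $\partial\Delta$, and regard its cocore $\alpha$ as an additional string. The result is a shell $S^2\times I$. Its inner boundary sphere contains four endpoints, namely the three in $\Delta$ and one end of $\alpha$. Filling this sphere with a rational 2-string tangle that has an arc parallel to $c_2$ gives $\T_c$. Filling it with the one that has an arc parallel to $x_1$ gives $\T_x$.

Let $E$ be the double cover of the shell branched along $\T\cup\alpha$, with covering involution $\iota$. Then $E=V-\operatorname{int}N$, where $V=\Sigma(\T_c)$ is a handlebody and $N$ is the solid torus covering the filling. Inside $\Sigma(\T(\emptyset))=S^3$, the core of $N$ is $K_{12}$. The manifold $V'=\Sigma(\T_x)$ is obtained from $V$ by a nontrivial surgery on this core. Since $\T_c=\T_x$, the identity of $\partial V$ extends to a homeomorphism $V\to V'$. By Lemma \ref{handlebody}, $N$ lies in a ball, and so $E$ is reducible.

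By the equivariant sphere theorem \cite{MSY,Du}, $E$ contains a sphere $S$ that bounds no ball in $E$ and is either invariant under $\iota$ or disjoint from its image. It bounds a ball $Q$ in $V$, and $Q$ must contain $N$. Thus $S$ separates $\partial N$ from $\partial V$. The lift $\tilde\alpha$ of $\alpha$ is an arc of fixed points joining these two surfaces. So $S$ contains a fixed point and is invariant.

The involution preserves each side of $S$, and therefore preserves the orientation of $S$. It follows that $S$ meets the fixed set transversely in exactly two points. Since $\tilde\alpha$ meets $S$ an odd number of times, exactly one of these points lies on $\tilde\alpha$.

The quotient of $S$ is thus a sphere meeting $\alpha$ once and $\T$ once. Shrink the 2-handle to a thin neighborhood of $\alpha$ and remove it. The sphere becomes a disk $D\subset B$ with $\partial D=\partial\Delta$ that meets $\T$ in one point. This disk cuts $\T$ into a 2-string tangle $\UU$, lying in the ball bounded by $\Delta\cup D$, and an $(n-1)$-string tangle $\RR_1$. Capping $\UU$ along $c_2$ gives a single arc. This arc is unknotted, because the rational tangle $\T_c$ has no local knots. Hence $\RR_1$ is a copy of $\RR$, with $D$ in place of $\Delta$.

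It remains to identify $\UU$. By Lemma \ref{handlebody}, $Q-\operatorname{int}N$ is a solid torus with an open ball removed. We obtain $\Sigma(\UU)$ from it by drilling out $\tilde\alpha\cap Q$, an arc from the sphere boundary to the torus boundary. The missing ball and the drilled tube together form a ball that meets the boundary of the solid torus in a disk. So $\Sigma(\UU)$ is a solid torus, and $\UU$ is rational.

The meridian of $\Sigma(\UU)$ is the slope, in the punctured torus over $\Delta$, that is null-homologous in $Q-\operatorname{int}N$. This is the Seifert longitude of $K_{12}$. On the same punctured torus, the lift of $c_2$ is the meridian of $K_{12}$, and the lift of $x_1$ is its surgery slope. Thus the meridian of $\Sigma(\UU)$, and with it $\UU$, is determined by the surgery coefficient $-q_\T(\eps_1-\eps_2)$.

Finally, a disk with one marked point has trivial mapping class group rel boundary. So there is only one way to glue $\UU$ to $\RR_1$ along $D$.
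\end{proof}

\section{If $\T$ has the products of a supercoil, then $\T$ is that supercoil}

\begin{thm}\label{sharp}
For every weighted tree $\Gamma$, the supercoil $\PP(\Gamma)$ is the only tangle that is sharp of type $\Gamma$.
\end{thm}

\begin{proof}
We induct on the number $n$ of leaves. Let $\T$ be sharp of type $\Gamma$. Untwisting is invertible, so Proposition \ref{untwist} allows us to lower any $w_i$, as long as all the $\ell_{jk}$ stay positive.

If $n=2$, we may assume that $\Gamma$ is a single edge of weight 1. Then $K_{12}$ is unknotted by (F4). Its exterior $\Sigma(\T)$ is a solid torus, whose meridian is determined by the surgery coefficient $-1$. The same is true of $\PP(\Gamma)$, so $\T=\PP(\Gamma)$.

Let $n\ge3$. We may assume that $\Gamma$ has no vertex of degree two and no interior edge of weight zero. Choose a vertex $v$, not a leaf, that meets at most one interior edge. At least two leaves are adjacent to $v$, and these leaves are consecutive on the tangle circle. At most one of their edges has weight zero, since the $\ell_{jk}$ are positive.

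After renumbering, and turning the picture over if necessary, we may therefore assume that leaves 1 and 2 are adjacent to $v$ and that every leaf other than 1 is at positive distance from $v$. We can now lower $w_1$ to 0 and $w_2$ to 1 while keeping all the $\ell_{jk}$ positive. So assume that $w_1=0$ and $w_2=1$.

By Proposition \ref{cap} and induction, $\T_c=\T_x=\PP(\Gamma^-)$, and this tangle is rational. By Lemma \ref{model}, the same reasoning applies to the two cappings of $\PP(\Gamma)$. Both $\T$ and $\PP(\Gamma)$ have surgery form $q_\Gamma$. Proposition \ref{recover} now gives $\T=\PP(\Gamma)$.
\end{proof}

\begin{thm}\label{main}
Let $\PP$ be a branched supercoil with $n\ge3$ strings and at least three crossings. Let $\T$ be any $n$-string tangle. If each planar closure of $\T$ is isotopic to the corresponding planar closure of $\PP$, then $\T=\PP$.
\end{thm}

\begin{proof}
Write $\PP=\PP(\Gamma)$. The substrate of $\T$ is the unknot, and $q_\T=q_\Gamma$ by Proposition \ref{form}. For each $\pi$ the oriented manifolds $\Sigma(\T(\pi))$ and $\Sigma(\PP(\pi))$ are homeomorphic. Sharpness depends only on the oriented manifold and the lattice, so Lemma \ref{model} shows that $\T$ is sharp of type $\Gamma$. Apply Theorem \ref{sharp}.
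\end{proof}

\begin{remark}
The hypothesis of three crossings excludes only the tripod with weights $(0,1,1)$. It must be excluded, since its closures are unknots and a Hopf link, and these are also the closures of its mirror image. Theorem \ref{sharp} has no exceptions, because the surgery form records the handedness.
\end{remark}

\begin{cor}\label{mu}
Let $\T$ be a solution tangle. Then $\T$ is the PJH tangle if and only if its double recombination product $\T(123)$ is the three-component chain $6^3_1$.
\end{cor}

\begin{proof}
Let $\PP=\PP(\Gamma)$ be the PJH tangle, reflecting everything if necessary to agree with our choice of handedness. We saw in section 1 that $\PP(123)$ is $6^3_1$.

Conversely, suppose that $\T(123)$ is $\PP(123)$ or its mirror image. The three single products and Lemma \ref{chiral} give $q_\T=q_\Gamma$. By Lemma \ref{trace}, the covers of $\T(123)$ and $\PP(123)$ have isomorphic linking forms, on a group of order 12. Reflection reverses the sign of the linking form, and this changes its isomorphism type on the summand $\Z/3$. So $\T(123)$ is not the mirror image of $\PP(123)$. All five planar closures of $\T$ thus agree with those of $\PP$, and Theorem \ref{main} applies.
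\end{proof}

\begin{remark}
The closure $\T(123)$ appears in \cite[\S3.7]{DLV}, where it is used to distinguish one exotic solution from the PJH tangle. Corollary \ref{mu} says that it distinguishes all of them. We do not know that the corresponding experiment has been performed, so the corollary is a proposed test of the PJH model.

For this test it is enough to measure a crossing number. For any solution tangle, $\T(123)$ has determinant 12 by the proof above. It has three components with pairwise linking numbers $\pm1$ by \cite[\S2.4]{DLV}. According to the link tables \cite{R}, the only such link with at most seven crossings is $6^3_1$. So the product has six crossings for the PJH tangle and at least eight for every other solution.
\end{remark}

\section{If experiments are omitted, then $\T$ need not be determined}

A homeomorphism $h$ of $\partial B$ that preserves the orientation and the set of endpoints extends over $B$, uniquely up to isotopy rel boundary. We write $h\T$ for the image of $\T$. If $h$ is the identity near an arc $c_i$ or $x_i$, then applying $h$ commutes with capping along that arc.

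\subsection{Three strings}

\begin{prop}
Let $\PP$ be the PJH tangle, and let $\pi$ be one of $(12)$, $(13)$, $(23)$, $(123)$. There are infinitely many tangles whose four planar closures other than the one given by $\pi$ agree with those of $\PP$.
\end{prop}

\begin{proof}
For $\pi=(123)$ these are the solution tangles of \cite[\S3.1]{DLV}. By symmetry it remains to treat $\pi=(12)$.

Let $h$ be the Dehn twist about the boundary of a disk neighborhood of $x_3\cup c_1$. Each of the other four closures caps the tangle along $c_1$ or along $x_3$. After either capping the disk contains just one endpoint, and $h$ becomes trivial. So these four closures are the same for all the tangles $h^k\PP$.

To distinguish these tangles, delete the string joining the endpoints of $x_1$. What remains of $\PP$ is a rational tangle with two crossings, and $h$ becomes a full twist at $x_3$. In suitable coordinates, what remains of $h^k\PP$ is the rational tangle $\frac12+2k$. These are distinct.
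\end{proof}

\subsection{Four or more strings}

The next result shows that the uniqueness of the rational solution in \cite{DLV} is special to three strings. The examples are made by braiding the branches of a supercoil. For $n=4$, compare \cite{KD}.

\begin{prop}
Let $\PP$ be a branched supercoil with $n\ge4$ strings. There are infinitely many rational tangles $\T$ such that $\T(\pi)$ is isotopic to $\PP(\pi)$ for every $\pi$ that has a singleton.
\end{prop}

\begin{proof}
Let $\Delta_i\subset\partial B$ be a small disk around $c_i$, and let $S_0$ be the complement of the interiors of these disks. Shrink the disks to points, and let $\delta_2,\dots,\delta_n$ be standard generators of the fundamental group of the sphere punctured at $\Delta_2,\dots,\Delta_n$. This group is free of rank $n-2\ge2$. Pushing the point $\Delta_1$ around $\delta_j$ is realized by a Dehn twist $t_j^{\pm1}$ about a curve in $S_0$ enclosing $\Delta_1$ and $\Delta_j$. Put
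\[
b=[\,\cdots[[t_2,t_3],t_4],\dots,t_n].
\]
The corresponding commutator of the $\delta_j^{\pm1}$ is nontrivial, since each $\delta_j$ is primitive and so commutes with no nontrivial element of the commutator subgroup. By the Birman exact sequence \cite[\S4.2]{FM}, $b$ has infinite order in the mapping class group of $S_0$, even modulo boundary twists.

If any one hole of $S_0$ is filled in, some $t_j$ becomes a boundary twist. Boundary twists are central, so $b$ becomes trivial. Hence the rational tangles $b^k\PP$ have the same capping as $\PP$ along each $c_i$. They therefore have the required closures.

Suppose that $b^k\PP=\PP$ for some $k\ne0$. Let $\PP_0$ be the crossingless tangle with strings parallel to the $x_i$. Turning over branches gives $\PP=b_0\PP_0$, where $b_0$ permutes the $\Delta_i$. So $h=b_0^{-1}b^kb_0$ is supported in $S_0$ and satisfies $h\PP_0=\PP_0$.

The group $G=\pi_1(B-\PP_0)$ is free on meridians $\mu_1,\dots,\mu_n$, which we orient using an orientation of the substrate. The group $\pi_1(S_0)$ maps isomorphically onto the subgroup generated by the elements $\mu_i\mu_{i+1}^{-1}$. The boundary of a neighborhood of $x_i$ in $\partial B$ is trivial in $G$, so its image under $h$ is trivial too. This image is the commutator of a meridian $\mu$ with the loop $u$ formed by the arcs $h(x_i\cap S_0)$ and $x_i\cap S_0$.

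It follows that $u$ is a power of $\mu$. Since $u$ has exponent sum zero, it is trivial in $G$, and hence in $\pi_1(S_0)$. So $h$ preserves each arc $x_i\cap S_0$ up to homotopy rel endpoints. These arcs cut $S_0$ into two disks, and therefore $h$ is isotopic to the identity. This contradicts the infinite order of $b$. The tangles $b^k\PP$ are thus distinct.
\end{proof}

So any family of planar closures that determines a supercoil with $n\ge4$ strings must include one in which every loop is recombined. Theorem \ref{main} uses all $\frac1{n+1}\binom{2n}{n}$ planar closures. We do not know the least number that suffices when $n\ge4$.

\end{document}
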